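\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bs{\boldsymbol}
\newcommand\dd{\bs{d}}
\newcommand\ee{\bs{e}}
\newcommand\ff{\bs{f}}
\newcommand\bg{\bs{g}}
\newcommand\mm{\bs{m}}
\newcommand\hm{\widehat{\bs{m}}}
\newcommand\pp{\bs{p}}
\newcommand\uu{\bs{u}}
\newcommand\vv{\bs{v}}
\newcommand\ww{\bs{w}}
\newcommand\FF{\bs{F}}
\newcommand\RR{\bs{R}}
\newcommand\Amat{\bs{A}}
\newcommand\JJ{\bs{J}}
\newcommand\eeta{\bs{\eta}}
\newcommand\xxi{\bs{\xi}}
\newcommand\zzeta{\bs{\zeta}}
\newcommand\ppsi{\bs{\psi}}
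\newcommand\cchi{\bs{\chi}}
\newcommand\rrho{\bs{\rho}}
\newcommand\mmu{\bs{\mu}}
\newcommand\vvphi{\bs{\varphi}}
\newcommand\ppi{\bs{\pi}}
\newcommand\PPi{\bs{\Pi}}
\newcommand\zero{\bs{0}}
\newcommand\E{\mathcal{E}}
\newcommand\Vh{\bs{V}_{\!h}}
\newcommand\Mh{\bs{\mathcal{M}}_h}
\newcommand\Kh{\bs{\mathcal{K}}}
\newcommand\Nh{\mathcal{N}_h}
\newcommand\Ih{\mathcal{I}_h}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\ta{\widetilde{\alpha}}
\newcommand\heff{\bs{h}_{\mathrm{eff}}}
\newcommand{\inner}[3][]{\langle #2,#3\rangle_{#1}}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}

\begin{document}

\title[Sharp CFL condition and stabilization of the midpoint scheme]{The mass-lumped midpoint scheme in micromagnetics: sharp CFL condition for the Newton linearization and an unconditionally convergent stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
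The mass-lumped midpoint scheme for the Landau--Lifshitz--Gilbert equation converges without any relation between the time-step size $k$ and the mesh size $h$, but the analysis of the solvers for its nonlinear systems requires one. Di~Fratta, Pfeiler, Praetorius, and Ruggeri proved that the Newton linearization is well-posed if $k=o(h^{7/3})$ and conjectured that $k=o(h^2)$ is enough. We prove that $k\le c_0h^2$ suffices. This is sharp up to the constant: on a family of quasi-uniform meshes, for every $k>Ch^2$, there are data of energy $O(h)$ for which the scheme has three solutions, and others for which the Newton matrix is singular. We then remove the CFL condition by a stabilization. The stabilized scheme needs $O(\log(2/(\eps k)))$ linear solves per time-step for a tolerance $\eps$, independently of $h$. It keeps the nodal unit length exactly, satisfies a discrete energy law, and converges to a weak solution on shape-regular meshes with no coupling of $h$, $k$, and $\eps$. On quasi-uniform meshes it reduces to the original scheme if $k\le ch^2$, and for Lipschitz data if $k\le ch^{2/3}$.
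\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dynamics of a ferromagnet}
In micromagnetics, the state of a ferromagnetic body $\Omega\subset\R^3$ is a field $\mm$ of unit vectors. Its energy $\E(\mm)$ collects the exchange interaction, the Dzyaloshinskii--Moriya interaction (DMI), and lower-order terms such as anisotropy, stray field, and applied field. Out of equilibrium, $\mm$ follows the Landau--Lifshitz--Gilbert equation (LLG)
\begin{equation}\label{eq:llg}
\partial_t\mm=-\mm\times\heff(\mm)+\alpha\,\mm\times\partial_t\mm ,
\end{equation}
where $\heff=-\E'$ and $\alpha>0$ is the damping parameter. Smooth solutions keep their unit length and lose energy at the rate $\alpha\norm[L^2]{\partial_t\mm}^2$. It matters that a discretization reproduces this rate: the simulations in \cite[Section~4.2]{DPPR23} indicate that a little numerical dissipation can change the state to which a skyrmion relaxes.

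\subsection{The midpoint scheme and its linearization}
The mass-lumped midpoint scheme of Bartels and Prohl \cite{BP06} preserves the unit length at the nodes, satisfies an exact energy identity, and converges unconditionally to a weak solution. Each time-step, however, is a nonlinear system. The fixed-point solvers of \cite{BP06,Bar06,Cim09,PRS18} are proved to converge only if $k/h^2$ is small. Newton's method was tested in \cite{BBNP14} and analyzed by Di~Fratta, Pfeiler, Praetorius, and Ruggeri \cite{DPPR23}, whose paper is our starting point. They prove well-posedness for $k=o(h^{7/3})$ \cite[Theorem~3.11]{DPPR23}. From their experiments, they conjecture that $k=o(h^2)$ suffices \cite[Section~4.3]{DPPR23}.

Soenjaya \cite{Soe26} recently proved the error bound $O(h+k^2)$ in $H^1$ for smooth solutions. It holds without a CFL condition if the nonlinear systems are solved exactly, and under one if a fixed-point solver is included. Qi, Ye, and Guan \cite{QYG26} study a Picard iteration for a periodic spectral midpoint scheme, with a contraction constant that may depend on the grid.

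Linear integrators have other restrictions. Tangent plane schemes with nodal projection \cite{Alo08,AKST14} need an angle condition on the mesh for unconditional stability, and their analysis with DMI assumes $k=o(h)$ \cite{HPP19}. The mass-lumped projection method of \cite{HLL26} also relies on a condition of Delaunay type. Projection-free schemes \cite{AHP14,AFP} avoid such conditions, but satisfy the unit-length constraint only in the limit.

\subsection{Contributions}
First, we prove the conjecture of \cite{DPPR23} under the weaker condition $k\le c_0h^2$ (Theorem~\ref{thm:newton}). Second, we show that only the constant can be improved (Theorem~\ref{thm:sharp}). Beyond a multiple of $h^2$, Newton's method can break down and the scheme itself can have several solutions.

Third, we show that a small change of the scheme removes the CFL condition altogether (Theorem~\ref{thm:main}). We write the time-step in stereographic coordinates, raise the damping parameter on a set of nodes of volume $O(k)$, and bound the angle by which a spin may turn. The resulting problem is uniquely solvable by an iteration which halves the error in each sweep, for all $h$ and $k$. If the bound on the angle becomes active, one may either solve a variational inequality, which keeps the midpoint form of the step, or take a linear safeguard step. In both cases the scheme converges unconditionally, with no angle condition on the mesh. For $k=o(h^{2/3})$, a different choice of the damping ensures that the bound is never active (Theorem~\ref{thm:linear}).

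Some ingredients are borrowed. The discrete tangent space is that of \cite{Alo08}, and the safeguard step is a stabilized tangent plane step. A damping parameter that depends on $k|\nabla\mm|^2$ appears in \cite{AKST14}, where it raises the order of consistency. Lemma~\ref{lem:cacc} is a discrete form of the Caccioppoli inequality for small bounded solutions of elliptic systems with quadratic growth \cite{Gia83}. The compactness argument follows \cite{BP06,PRS18}.

\subsection{Outline}
Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:results} contains the algorithms and the results. Section~\ref{sec:perturbed} gives a convergence criterion for perturbed midpoint schemes. It is applied to Newton's method in Section~\ref{sec:newton} and to the stabilized scheme in Section~\ref{sec:stab}.

\subsection{Notation}
Vector fields are set in bold type, and $\inner[\Omega]{\cdot}{\cdot}$ is the $L^2(\Omega)$ scalar product. Norms refer to $\Omega$ unless stated otherwise. The constants $c,C>0$ may change from line to line and never depend on $h$, $k$, or $\eps$.

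\section{Problem formulation}\label{sec:problem}

We use the model of \cite{DPPR23}. Let $\Omega\subset\R^3$ be a bounded polyhedral Lipschitz domain and
\[
\E(\mm)=\frac12a(\mm,\mm)-\frac12\inner[\Omega]{\ppi(\mm)}{\mm}-\inner[\Omega]{\ff}{\mm},\qquad
a(\uu,\ppsi)=\sum_{d=1}^3\inner[\Omega]{\Amat_d(\partial_d\uu-\JJ_d\uu)}{\partial_d\ppsi-\JJ_d\ppsi}.
\]
Here $\ff\in L^2$, the operator $\ppi$ is linear, bounded, and self-adjoint on $L^2$, and $\Amat_d,\JJ_d\in L^\infty(\Omega;\R^{3\times3})$. The $\Amat_d$ are symmetric and uniformly positive definite. We fix $T>0$ and put $\Omega_T=\Omega\times(0,T)$.

\begin{definition}[cf.\ \cite{AS92}]\label{def:weak}
Let $\mm^0\in H^1(\Omega;\mathbb{S}^2)$. A field $\mm\in H^1(\Omega_T)\cap L^\infty(0,T;H^1(\Omega;\mathbb{S}^2))$ is a \emph{weak solution} of \eqref{eq:llg} if $\mm(0)=\mm^0$, if
\begin{equation}\label{eq:weak}
\int_0^T\inner[\Omega]{\partial_t\mm}{\vvphi-\alpha\,\vvphi\times\mm}
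+\inner[\Omega]{\ff+\ppi(\mm)}{\vvphi\times\mm}-a(\mm,\vvphi\times\mm)\,\mathrm{d}t=0
\end{equation}
for all $\vvphi\in C^\infty(\overline{\Omega_T};\R^3)$, and if $\E(\mm(T))+\alpha\int_0^T\norm[L^2]{\partial_t\mm}^2\,\mathrm{d}t\le\E(\mm^0)$.
\end{definition}

\begin{remark}\label{rem:scalar}
Our well-posedness and stability results hold for all $\Amat_d$ as above. To identify limits as weak solutions, we assume that
\begin{equation}\label{eq:scalar}
\Amat_d=a_d\,\mathbf{Id}\quad\text{with scalar functions }a_d\in L^\infty(\Omega).
\end{equation}
This includes all examples in \cite[Remark~2.2]{DPPR23}, arbitrary DMI matrices $\JJ_d$, and composites with a discontinuous exchange constant. Under \eqref{eq:scalar}, the term $\Amat_d\partial_d\mm\cdot(\vvphi\times\partial_d\mm)$ in \eqref{eq:weak} vanishes, and \eqref{eq:weak} extends to $\vvphi\in H^1(\Omega_T)$ by density. Convergence is stated in \cite{DPPR23} without \eqref{eq:scalar}. That term is then quadratic in the gradient, and we do not see how to pass to the limit in it.
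\end{remark}

\section{Numerical algorithms and main results}\label{sec:results}

\subsection{Preliminaries}
We consider conforming tetrahedral meshes of $\Omega$ with vertex set $\Nh$ and maximal diameter $h$. They are always \emph{shape-regular}, i.e., $\operatorname{diam}K\le\kappa|K|^{1/3}$ for all elements $K$. They are \emph{quasi-uniform} if even $h\le\kappa|K|^{1/3}$. Let $\Vh$ be the space of continuous piecewise affine vector fields, $\Ih$ the nodal interpolant, and $\Mh\subset\Vh$ the set of fields of unit length at all nodes. With $\beta_z=\sum_{K\ni z}|K|/4$, we set
\[
\inner[h]{\uu}{\ppsi}=\sum_{z\in\Nh}\beta_z\,\uu(z)\cdot\ppsi(z),\qquad \norm[h]{\uu}^2=\inner[h]{\uu}{\uu},\qquad\norm[1]{q}=\sum_{z\in\Nh}\beta_z|q(z)|.
\]
Recall that $\norm[L^2]{\uu}\le\norm[h]{\uu}\le\sqrt5\norm[L^2]{\uu}$ on $\Vh$. \emph{Products and nonlinear functions of finite element functions are always formed node by node}, so that they are again finite element functions.

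Let $k,\eps\in(0,1]$ and $J=\lceil T/k\rceil$. The algorithms below compute $\mm_h^1,\dots,\mm_h^J$ from $\mm_h^{-1}=\mm_h^0\in\Mh$. As in \cite{PRS18,DPPR23}, the operator $\ppi$ is replaced by linear, uniformly $L^2$-bounded operators $\ppi_h\colon\Vh\to\Vh$ and is extrapolated in time. With $\PPi^i=\frac32\ppi_h(\mm_h^i)-\frac12\ppi_h(\mm_h^{i-1})$, define $\bg^i\in\Vh$ and $L\colon\Vh\to\Vh$ by
\[
\inner[h]{\bg^i}{\ppsi}=\inner[\Omega]{\ff+\PPi^i}{\ppsi},\qquad
\inner[h]{L\uu}{\ppsi}=a(\uu,\ppsi)\qquad\text{for all }\ppsi\in\Vh .
\]
Within one time-step we write $\mm=\mm_h^i$ and $\bg=\bg^i$. To a candidate $\hm\in\Vh$ for the next magnetization we associate $\eeta=(\hm+\mm)/2$ and $\vv=(\hm-\mm)/k$. We call $\hm$ a \emph{midpoint step with damping} $\ta\colon\Nh\to[\alpha,\infty)$ if
\begin{equation}\label{eq:step}
\vv=-\eeta\times(\bg-L\eeta)+\ta\,\eeta\times\vv .
\end{equation}
The original scheme is the case $\ta=\alpha$. It is equivalent to
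\begin{equation}\label{eq:F}
\FF(\eeta):=\eeta-\mm+\alpha\,\eeta\times\mm+\frac k2\,\eeta\times(\bg-L\eeta)=\zero .
\end{equation}
For any $\hm$, we define the residual and the numerical dissipation by
\begin{equation}\label{eq:RD}
\RR=\vv+\eeta\times(\bg-L\eeta-\alpha\vv),\qquad D=\inner[h]{\bg-L\eeta-\alpha\vv}{\vv}.
\end{equation}
Since $\E$ is quadratic, we always have the energy identity
\begin{equation}\label{eq:energy}
\E(\hm)+\alpha k\norm[h]{\vv}^2+kD=\E(\mm)+k\inner[\Omega]{\PPi^i-\ppi(\eeta)}{\vv}.
\end{equation}
If $\hm$ solves \eqref{eq:step}, multiplication by $\eeta$ and by $\bg-L\eeta-\ta\vv$ shows that
\begin{equation}\label{eq:stepprop}
|\hm|=|\mm|\ \text{ at all nodes},\qquad D=\inner[h]{(\ta-\alpha)\vv}{\vv},\qquad\RR=(\ta-\alpha)\,\eeta\times\vv .
\end{equation}

We call a scheme \emph{stable} if, for initial data $\mm_h^0$ bounded in $H^1$,
\[
\max_{0\le i\le J}\norm[H^1]{\mm_h^i}^2+k\sum_{i=0}^{J-1}\norm[L^2]{(\mm_h^{i+1}-\mm_h^i)/k}^2\le C .
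\]
We call it \emph{convergent} if the following holds. Assume \eqref{eq:scalar}, that $\mm_h^0\to\mm^0$ in $H^1$, and that $\ppi_h(\uu_h)\to\ppi(\uu)$ in $L^2$ whenever $\uu_h\to\uu$ in $L^2$. Then, as $h,k,\eps\to0$, a subsequence of the piecewise affine interpolants in time of $(\mm_h^i)$ converges to a weak solution, weakly in $H^1(\Omega_T)$ and weakly-$*$ in $L^\infty(0,T;H^1)$.

\subsection{Newton iteration}
In our notation, \cite[Algorithm~3.8]{DPPR23} reads as follows.

\begin{algorithm}[midpoint scheme, Newton iteration]\label{alg:newton}
Input: $\mm_h^0\in\Mh$.\\
Loop: For $i=0,\dots,J-1$, start from $\eeta^0=\mm_h^i$. For $\ell=0,1,\dots$, solve $\FF'(\eeta^\ell)\uu^\ell=-\FF(\eeta^\ell)$ and set $\eeta^{\ell+1}=\eeta^\ell+\uu^\ell$, until $\norm[h]{\uu^\ell\times L\uu^\ell}\le\eps$. Then set $\mm_h^{i+1}=2\eeta^{\ell+1}-\mm_h^i$.\\
Output: $\mm_h^1,\dots,\mm_h^J\in\Vh$.
\end{algorithm}

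\begin{theorem}\label{thm:newton}
Let the meshes be quasi-uniform and let $\eps\le C_\eps h^{3/2}$. There is $c_0>0$, depending only on $\kappa$, $\Omega$, $\Amat_d$, $\JJ_d$, and $(T+1)C_\eps$, such that the following holds if $k\le c_0h^2$.

{\rm(i)} Algorithm~\ref{alg:newton} is well defined, and $\norm[L^\infty]{\mm_h^i}\le C$. In each time-step, \eqref{eq:F} has exactly one solution $\eeta^*$, we have $\norm[L^\infty]{\eeta^\ell-\eeta^*}\le C2^{-2^\ell}$, and at most $1+\log_2\log_2(2+Ch^{-2}\eps^{-1})$ Newton steps are taken.

{\rm(ii)} The scheme is stable and convergent.
\end{theorem}

The condition on $\eps$ is that of \cite{DPPR23}. The constant $c_0$ does not depend on $\alpha$, $\ff$, $\ppi_h$, or the initial energy. The exponent $2$ cannot be lowered, even for the exchange energy alone.

\begin{theorem}\label{thm:sharp}
Let $\Omega=(0,1)^3$, $\E(\mm)=\frac12\norm[L^2]{\nabla\mm}^2$, $\ppi_h=0$, and $\alpha>0$. There is a quasi-uniform family of meshes with $h=1/n$, $n\in\mathbb{N}$, such that, whenever
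\[
k>\frac{9}{224}\Big(\alpha+\frac1\alpha\Big)h^2,
\]
each of the following occurs for some $\mm_h^0\in\Mh$ with $\norm[H^1]{\mm_h^0-\ee_3}^2\le Ch$.

{\rm(i)} The first time-step \eqref{eq:F} has at least three solutions.

{\rm(ii)} The first Newton matrix $\FF'(\mm_h^0)$ is singular, so Algorithm~\ref{alg:newton} is not well defined.
\end{theorem}

Both theorems are proved in Section~\ref{sec:newton}.

\subsection{Stabilized midpoint scheme}
Fix parameters $\delta\in(0,1]$ and $\Lambda\ge\delta^{-2}$. Given $\mm\in\Mh$, let
\[
\Kh=\{\xxi\in\Vh\colon\xxi\cdot\mm=0\},\qquad\Kh_\delta=\{\xxi\in\Kh\colon\norm[L^\infty]{\xxi}\le\delta\}.
\]
We parametrize the midpoint by $\xxi\in\Kh$:
\[
\eeta(\xxi)=\frac{\mm+\xxi}{1+|\xxi|^2}=\mm+\xxi-\rrho(\xxi),\qquad\rrho(\xxi)=\frac{|\xxi|^2(\mm+\xxi)}{1+|\xxi|^2}.
\]
Then $2\eeta(\xxi)-\mm$ belongs to $\Mh$. It arises from $\mm$ by turning each spin through the angle $2\arctan|\xxi|$. We define the nodal functions
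\begin{equation}\label{eq:b1}
q(z)=1+|\bg(z)|+\max_{K\ni z}\big|\nabla\mm|_K\big|^2,\qquad b=\max\{2\alpha/k,\ \Lambda q\},
\end{equation}
the norm $\norm[b]{\uu}^2=\norm[L^2]{\nabla\uu}^2+\inner[h]{b\uu}{\uu}$, and the forms
\begin{align*}
B(\xxi,\ppsi)&=\inner[h]{b\,\xxi+\tfrac2k\,\mm\times\xxi}{\ppsi}+a(\xxi,\ppsi),\\
G(\ppsi)&=\inner[h]{\bg}{\ppsi}-a(\mm,\ppsi),\\
N(\xxi;\ppsi)&=a(\rrho(\xxi),\ppsi)+a\big(\eeta(\xxi),(\xxi\cdot\ppsi)\mm\big)-\inner[h]{\bg}{(\xxi\cdot\ppsi)\mm},\\
Q(\xxi,\ppsi)&=\inner[\Omega]{\nabla\xxi}{\nabla\ppsi}+\inner[h]{q\,\xxi}{\ppsi}.
\end{align*}
By Lemma~\ref{lem:reform} below, the equation $B(\xxi,\cdot)=G+N(\xxi;\cdot)$ on $\Kh$ is the midpoint step with damping $kb/2$. By shape regularity and $\norm[h]{\bg}\le\norm[L^2]{\ff+\PPi^i}\le C$, we have
\begin{equation}\label{eq:q1}
\norm[1]{q}\le C\big(1+\norm[L^2]{\nabla\mm}^2\big).
\end{equation}

\begin{algorithm}[stabilized midpoint scheme]\label{alg:stab}
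Input: $\mm_h^0\in\Mh$.\\
Loop: For $i=0,\dots,J-1$, set $\xxi^0=\zero$ and perform the following two steps.

{\rm(1)} For $\ell=0,1,\dots$, compute $\xxi^{\ell+1}\in\Kh$ from the linear system
\begin{equation}\label{eq:lin}
B(\xxi^{\ell+1},\ppsi)=G(\ppsi)+N(\xxi^\ell;\ppsi)\quad\text{for all }\ppsi\in\Kh .
\end{equation}
If $\xxi^{\ell+1}\notin\Kh_\delta$, take one of the following options.
\begin{itemize}
\item[\rm(a)] Replace $\xxi^{\ell+1}$ by the solution $\xxi\in\Kh_\delta$ of the variational inequality
\begin{equation}\label{eq:vi}
B(\xxi,\ppsi-\xxi)\ge G(\ppsi-\xxi)+N(\xxi^\ell;\ppsi-\xxi)\quad\text{for all }\ppsi\in\Kh_\delta .
\end{equation}
\item[\rm(b)] Go to {\rm(2)} with the solution $\xxi\in\Kh$ of the linear safeguard system
\begin{equation}\label{eq:safe}
\tfrac2k\inner[h]{\alpha\xxi+\mm\times\xxi}{\ppsi}+\Lambda Q(\xxi,\ppsi)=G(\ppsi)\quad\text{for all }\ppsi\in\Kh .
\end{equation}
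\end{itemize}
As soon as $\norm[b]{\xxi^{\ell+1}-\xxi^\ell}\le\eps k$, go to {\rm(2)} with $\xxi=\xxi^{\ell+1}$.

{\rm(2)} Set $\mm_h^{i+1}=2\eeta(\xxi)-\mm_h^i$.\\
Output: $\mm_h^1,\dots,\mm_h^J\in\Mh$.
\end{algorithm}

The matrix of \eqref{eq:lin} does not depend on $\ell$. If option (b) is always taken, only linear systems are solved. The following theorem is our main result.

\begin{theorem}\label{thm:main}
There is $\delta_0>0$, depending only on $\kappa$, $\Amat_d$, and $\JJ_d$, with the following property. Fix $\delta\le\delta_0$ and $\Lambda\ge\delta^{-2}$. Then, on shape-regular meshes, for all $h$, $k$, $\eps$, and for any choice of the options, the following holds.

{\rm(i)} Algorithm~\ref{alg:stab} is well defined and preserves the nodal unit length. A time-step takes at most $C+\log_2\big(1+\norm[1]{q}^{1/2}/(\eps k)\big)$ iterations.

{\rm(ii)} In each time-step there is $\hm\in\Mh$ with $\norm[H^1]{\mm_h^{i+1}-\hm}\le C\eps k$ which satisfies the energy identity \eqref{eq:energy} with $D\ge0$. Unless \eqref{eq:safe} is used, $\hm$ is a midpoint step with a damping $\ta\ge\alpha$ such that
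\begin{equation}\label{eq:small}
\norm[1]{\ta-\alpha}+\sum_{z\colon\ta(z)>\alpha}\beta_z\le Ck\norm[1]{q}.
\end{equation}

{\rm(iii)} The scheme is stable, so that $\norm[1]{q}\le C$ in {\rm(i)} and {\rm(ii)} if the initial data are bounded in $H^1$. It is convergent without any coupling of $h$, $k$, and $\eps$.
\end{theorem}

On quasi-uniform meshes, a larger weight makes both options unnecessary. For $z\in\Nh$ and $s>0$, let
\[
U(z,s)=\sum_{y\in\Nh}\beta_y\,q(y)\min\Big\{1,\frac{s}{|y-z|}\Big\}^4,\qquad
r(z)=\sup\big(\{h\}\cup\{s>0\colon U(z,s)\le h/\Lambda\}\big),
\]
so that $h\le r(z)\le\infty$, and consider
\begin{equation}\label{eq:b2}
b=\max\{2\alpha/k,\ \Lambda q,\ \Lambda r^{-2}\}.
\end{equation}

\begin{theorem}\label{thm:linear}
Let the meshes be quasi-uniform and $\delta\le\delta_0$. There is $\Lambda_0\ge\delta^{-2}$, independent of $h$, $k$, $\eps$, and $\mm_h^0$, such that the following holds for fixed $\Lambda\ge\Lambda_0$.

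{\rm(i)} With the weight \eqref{eq:b2}, all solutions of \eqref{eq:lin} lie in $\Kh_\delta$. Parts {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main} hold with \eqref{eq:small} replaced by $\norm[1]{\ta-\alpha}\le Ck\big(\norm[1]{q}+(\norm[1]{q}/h)^{2/3}\big)$. The scheme is stable, and it is convergent if $k=o(h^{2/3})$.

{\rm(ii)} Given $C_0$, there is $c>0$ such that both weights \eqref{eq:b1} and \eqref{eq:b2} equal $2\alpha/k$ in each of the following cases:
\begin{itemize}
\item $k\le ch^2$;
\item $k\le ch^{2/3}$ and $\norm[L^\infty]{\nabla\mm}+\norm[L^\infty]{\bg}\le C_0$;
\item $k\le ch$, $h\le c$, and $\norm[L^2]{\nabla(\mm-\uu)}\le C_0h$ for some $\uu$ with $\norm[L^\infty]{\nabla\uu}+\norm[L^\infty]{\bg}\le C_0$.
\end{itemize}
In these cases $\ta=\alpha$, i.e., the linear iteration \eqref{eq:lin} solves the original system \eqref{eq:F}.
\end{theorem}

Both theorems are proved in Section~\ref{sec:stab}. The accuracy required in the last case is the one that \cite{Soe26} obtains for the exactly solved scheme and smooth solutions.

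\begin{remark}\label{rem:original}
With option (a), there is also a criterion which does not involve $h$. Suppose that $\Lambda k\max q\le2\alpha$ and that the original scheme has a solution which turns no spin by more than $2\arctan\delta$. Then, with the weight \eqref{eq:b1}, the iteration converges to this very solution. This follows from Lemma~\ref{lem:reform} and the uniqueness in Proposition~\ref{prop:contr}.
\end{remark}

\subsection{Coupling conditions}
Table~\ref{tab} compares the results. They have the following limits. Theorem~\ref{thm:sharp} concerns one family of meshes, not every family. The safeguard step is dissipative and formally only of first order. For $k\gtrsim h^{2/3}$, we do not know whether the midpoint form can be kept in every step with a comparable number of linear solves. We prove no convergence rates and report no experiments.

\begin{table}[h]
{\small
\begin{tabular}{|l|c|c|c|}
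\hline
scheme & coupling & subproblems & form of the steps\\
\hline
Newton, \cite{DPPR23} & $k=o(h^{7/3})$, $\eps=O(h^{3/2})$ & linear & \eqref{eq:F}\\
Newton, Theorem~\ref{thm:newton} & $k\le c_0h^2$, $\eps=O(h^{3/2})$ & linear & \eqref{eq:F}\\
Algorithm~\ref{alg:stab} with \eqref{eq:b2} & $k=o(h^{2/3})$ & linear & \eqref{eq:step}\\
Algorithm~\ref{alg:stab}, option (a) & none & linear or \eqref{eq:vi} & \eqref{eq:step}\\
Algorithm~\ref{alg:stab}, option (b) & none & linear & \eqref{eq:step} or \eqref{eq:safe}\\
\hline
\end{tabular}}
\smallskip
\caption{Conditions for well-posedness and convergence. The first three rows assume quasi-uniform meshes.}\label{tab}
\end{table}

\section{Stability and weak convergence of perturbed midpoint schemes}\label{sec:perturbed}

In this section, $\eeta^i$, $\vv^i$, $\RR^i$, and $D^i$ are formed from $\mm_h^i$ and a field $\hm^{i+1}\in\Vh$ as in \eqref{eq:RD}.

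\begin{proposition}\label{prop:conv}
Let $\mm_h^0\in\Mh$. Suppose that, for $0\le i<J$ and some $M,\theta\le C$,
\[
\norm[L^\infty]{\mm_h^{i+1}}\le M,\quad|\hm^{i+1}|=|\mm_h^i|\text{ at all nodes},\quad\norm[H^1]{\mm_h^{i+1}-\hm^{i+1}}\le\theta k,\quad D^i\ge0 .
\]
Then the scheme is stable. It is convergent if, in addition, $\theta\to0$ and
\begin{equation}\label{eq:res}
|\inner[h]{\RR^i}{\vvphi}|\le\omega\,(1+D^i)\norm[W^{1,\infty}]{\vvphi}\quad\text{for all }\vvphi\in\Vh\text{ and all }i,\text{ with }\omega\to0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Stability.} All fields involved are bounded in $L^\infty$. On such fields, $Y=\E+C$ satisfies $Y(\uu)\ge1+c\norm[H^1]{\uu}^2$ for a suitable $C$. Moreover, $\norm[L^2]{\PPi^i-\ppi(\eeta^i)}\le C$. Thus \eqref{eq:energy}, Young's inequality, and the local Lipschitz continuity of $\E$ give
\[
Y(\hm^{i+1})+\frac{\alpha k}{2}\norm[h]{\vv^i}^2+kD^i\le Y(\mm_h^i)+Ck,\qquad Y(\mm_h^{i+1})\le(1+C\theta k)\,Y(\hm^{i+1}).
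\]
By the discrete Gronwall lemma,
\begin{equation}\label{eq:apriori}
\max_i\big(\norm[H^1]{\mm_h^{i+1}}+\norm[H^1]{\eeta^i}\big)+k\sum_i\big(\norm[h]{\vv^i}^2+D^i\big)\le C .
\end{equation}
Stability follows, since $\norm[L^2]{(\mm_h^{i+1}-\mm_h^i)/k-\vv^i}\le\theta$.

\emph{Step 2: Compactness.} A subsequence of the interpolants converges to some $\mm$ in the two required topologies and, by the Arzel\`a--Ascoli theorem, in $C([0,T];L^2)$. In particular, $\mm(0)=\mm^0$. Let $\eeta,\vv,\PPi$ equal $\eeta^i,\vv^i,\PPi^i$ on $[ik,(i+1)k)$. By \eqref{eq:apriori}, the differences $\mm_h^{i+1}-\mm_h^i$ and $\eeta^i-\mm_h^i$ are $O(k^{1/2})$ in $L^2$. Hence $\eeta\to\mm$, $\nabla\eeta\rightharpoonup\nabla\mm$, and $\vv\rightharpoonup\partial_t\mm$ in $L^2(\Omega_T)$. Also $\PPi\to\ppi(\mm)$ in $L^2(\Omega_T)$, by the assumption on $\ppi_h$ and dominated convergence. Summing the changes of the nodal lengths gives $\norm[h]{\Ih|\mm_h^i|-1}\le C\theta$. The pointwise modulus of $\mm_h^i$ differs from its interpolant by at most $Ch\norm[L^2]{\nabla\mm_h^i}$ in $L^2$. Hence $|\mm|=1$.

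\emph{Step 3: The equation.} Let $\vvphi$ be smooth and $\ppsi=\Ih(\vvphi\times\eeta)$. By \eqref{eq:RD}, \eqref{eq:res}, and \eqref{eq:apriori},
\[
\int_0^T\inner[h]{\vv}{\Ih\vvphi-\alpha\ppsi}+\inner[\Omega]{\ff+\PPi}{\ppsi}-a(\eeta,\ppsi)\,\mathrm{d}t=O(\omega).
\]
We use the standard bounds $|\inner[h]{\vv}{\uu}-\inner[\Omega]{\vv}{\uu}|\le Ch\norm[L^2]{\vv}\norm[L^2]{\nabla\uu}$ on $\Vh$ and $\norm[H^1]{\ppsi-\vvphi\times\eeta}\le Ch\norm[W^{2,\infty}]{\vvphi}\norm[H^1]{\eeta}$, where $\vvphi\times\eeta$ is the pointwise product. They allow us to drop mass lumping and interpolation at a cost $O(h)$. By \eqref{eq:scalar}, $a(\eeta,\vvphi\times\eeta)$ contains no product of two derivatives of $\eeta$. Each remaining term pairs a weakly convergent factor with a strongly convergent one. This gives \eqref{eq:weak}.

\emph{Step 4: The energy inequality.} Summing \eqref{eq:energy} yields
\[
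\E(\mm_h^J)+\alpha\int_0^T\norm[L^2]{\vv}^2\,\mathrm{d}t\le\E(\mm_h^0)+\int_0^T\inner[\Omega]{\PPi-\ppi(\eeta)}{\vv}\,\mathrm{d}t+C(\theta+k^{1/2}),
\]
where $k^{1/2}$ accounts for the interval $(T,Jk)$. The right-hand side tends to $\E(\mm^0)$. Since $\mm_h^J\to\mm(T)$ strongly in $L^2$ and weakly in $H^1$, lower semicontinuity concludes the proof.
\end{proof}

\section{Analysis of the midpoint scheme: Newton iteration}\label{sec:newton}

\subsection{Well-posedness and convergence}
The analysis in \cite{DPPR23} uses the Euclidean norm of the nodal values. The maximum norm avoids the resulting loss of powers of $h$.

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
Write $(L\uu)(z)=\sum_yL_{zy}\uu(y)$ with $L_{zy}\in\R^{3\times3}$, and let $\lambda=\max_z\sum_y|L_{zy}|$. By quasi-uniformity, $\lambda\le Ch^{-2}$. The norm of $L$ on $(\Vh,\norm[L^\infty]{\cdot})$ is at most $\lambda$. Since $L$ is self-adjoint for $\inner[h]{\cdot}{\cdot}$, its norm on $(\Vh,\norm[h]{\cdot})$ is its spectral radius, hence also at most $\lambda$. Put $M=1+(T+1)\eps\max_z\beta_z^{-1/2}\le C$, and choose $c_0$ such that $k\lambda M\le1/2$. We show by induction that
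\begin{equation}\label{eq:ind}
\norm[L^\infty]{\mm_h^i}\le1+ik\eps\max_z\beta_z^{-1/2}\le M .
\end{equation}
Assume this for some $i<J$. With $\pp(\eeta)=\alpha\mm+\frac k2(\bg-L\eeta)$, we have $\FF(\eeta)=\eeta+\eeta\times\pp(\eeta)-\mm$ and
\begin{equation}\label{eq:taylor}
\FF'(\eeta)\uu=\uu+\uu\times\pp(\eeta)-\tfrac k2\,\eeta\times L\uu,\qquad
\FF(\eeta+\uu)=\FF(\eeta)+\FF'(\eeta)\uu-\tfrac k2\,\uu\times L\uu .
\end{equation}
Note that $|\uu+\uu\times\pp|\ge|\uu|$ at each node, whatever the size of $\pp$.

\emph{Step 1: The exact solution.} The map that sends $\eeta$ to the solution $\uu$ of $\uu+\uu\times\pp(\eeta)=\mm$ is continuous and has values in $\{\norm[L^\infty]{\uu}\le M\}$. By Brouwer's theorem, $\FF$ has a zero $\eeta^*$. Since $\eeta^*\cdot(\eeta^*-\mm)=0$, both $|\eeta^*|$ and $|\eeta^*-\mm|$ are at most $M$. For any $\eeta=\eeta^*+\dd$, we have $\FF(\eeta)=\dd+\dd\times\pp(\eeta)-\frac k2\eeta^*\times L\dd$. Testing with $\dd$ gives
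\begin{equation}\label{eq:errres}
\tfrac34\norm[h]{\eeta-\eeta^*}\le\norm[h]{\FF(\eeta)}.
\end{equation}
In particular, $\eeta^*$ is unique.

\emph{Step 2: The iteration.} Let $\dd^\ell=\eeta^\ell-\eeta^*$, and suppose that $\norm[L^\infty]{\dd^\ell}\le M$, as is true for $\ell=0$. Then $\norm[L^\infty]{\eeta^\ell}\le2M$, and \eqref{eq:taylor} gives $\norm[L^\infty]{\FF'(\eeta^\ell)\uu}\ge\frac12\norm[L^\infty]{\uu}$ for all $\uu$. So the Newton step is defined. By \eqref{eq:taylor}, $\FF'(\eeta^\ell)\dd^{\ell+1}=-\frac k2\dd^\ell\times L\dd^\ell$, whence
\[
\norm[L^\infty]{\dd^{\ell+1}}\le k\lambda\norm[L^\infty]{\dd^\ell}^2\le\norm[L^\infty]{\dd^\ell}^2/(2M).
\]
By induction, $\norm[L^\infty]{\dd^\ell}\le2M\,2^{-2^\ell}$. Therefore $\norm[h]{\uu^\ell\times L\uu^\ell}\le16M^2|\Omega|^{1/2}\lambda\,2^{-2^{\ell+1}}$, which gives the bound on the number of steps.

\emph{Step 3: The length.} By \eqref{eq:taylor}, the last iterate $\eeta$ satisfies $\norm[h]{\FF(\eeta)}\le k\eps/2$. At each node, $|\mm_h^{i+1}|^2-|\mm|^2=4\,\eeta\cdot\FF(\eeta)$ and $2|\eeta|\le|\mm_h^{i+1}|+|\mm|$. Hence $|\mm_h^{i+1}(z)|\le|\mm(z)|+k\eps\beta_z^{-1/2}$. This proves \eqref{eq:ind} for $i+1$, and thus (i).

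For (ii), take $\hm^{i+1}=2\eeta^*-\mm_h^i$. Then \eqref{eq:stepprop} holds with $\RR^i=\zero$ and $D^i=0$. By \eqref{eq:errres} and an inverse estimate, Proposition~\ref{prop:conv} applies with $\theta=C\eps/h\le Ch^{1/2}$ and $\omega=0$.
\end{proof}

\subsection{Sharpness of the CFL condition}
We construct a mesh on which four spins can move without exerting a torque on the others.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: The mesh.} Let $O\subset[-1,1]^3$ be the octahedron with vertices $\pm\ee_d$. The rest of the cube consists of $20$ tetrahedra. Eight join a corner of the cube to the nearest face of $O$, and twelve join an edge of the cube to the nearest edge of $O$. Inside $O$, add the four \emph{inner nodes} $(\pm\frac14,\pm\frac14,0)$. With $y=(\frac14,\frac14,0)$ and $y'=(\frac14,-\frac14,0)$, divide $O$ into the five tetrahedra with vertices
\[
\{y,\ee_1,\ee_2,\pm\ee_3\},\qquad\{y,y',\ee_1,\pm\ee_3\},\qquad\{y,y',\ee_3,-\ee_3\}
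\]
and their images under quarter turns about the $x_3$-axis. The volumes of the three types are $\frac1{12}$, $\frac1{16}$, and $\frac1{24}$. This mesh is invariant under the three coordinate reflections and under $x_1\leftrightarrow x_2$. Filling $\Omega$ with $n^3$ copies, scaled by $1/(2n)$, gives a conforming quasi-uniform mesh with $h=1/n$.

On the reference cube, the elements at $y$ have total volume $\frac12$, so $\beta_y=\frac18$. Let $\varphi,\varphi'$ be the hat functions of $y,y'$. On the elements containing both nodes, $\varphi-\varphi'=4x_2$. The sum $\varphi+\varphi'$ is $\frac43(1-x_1\mp x_3)$ on the second type and $4x_1$ on the third. Hence
\[
\int\nabla\varphi\cdot\nabla\varphi'\,\mathrm{d}x=2\cdot\frac1{16}\cdot\frac14\Big(\frac{32}9-16\Big)=-\frac7{18}.
\]

\emph{Step 2: Reduction to one spin.} Select one of the $n^3$ cubes, and let $P=\operatorname{diag}(-1,-1,1)$. For $\mmu\in\R^3$, define $X(\mmu)\in\Vh$ as follows. In the selected cube, it equals $\mmu$ at the inner nodes $\pm y$, it equals $P\mmu$ at $\pm y'$, and it equals $-\ee_3$ at the three vertices $\ee_2,-\ee_2,-\ee_3$ of $O$. At all other nodes of the mesh it equals $\ee_3$. If $|\mmu|=1$, then $X(\mmu)\in\Mh$ and $\norm[H^1]{X(\mmu)-\ee_3}^2\le Ch$.

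Let $\mm=X(\mmu)$ and $\ww\in\R^3$. By symmetry, each vertex of $O$ is coupled equally to the inner nodes carrying $\ww$ and to those carrying $P\ww$. As $\ww+P\ww=2w_3\ee_3$, the field $LX(\ww)$ is parallel to $\ee_3$ outside the four selected inner nodes. Thus $\FF(X(\ww))$ vanishes there. The neighbors of $y$ are $\pm y'$, $\ee_1$, $\ee_2$, and $\pm\ee_3$. The contributions of the last four to $LX(\ww)(y)$ cancel in pairs. Therefore, up to a multiple of $\ww$,
\[
LX(\ww)(y)=\frac{4}{h^2}\cdot8\cdot\Big(-\frac7{18}\Big)\cdot2\cdot2w_3\ee_3=-\frac{448}{9h^2}\,w_3\ee_3 .
\]
The other inner nodes are analogous. So $\FF(X(\ww))$ equals $\FF_0(\ww)$ at $\pm y$ and $P\FF_0(\ww)$ at $\pm y'$, where
\[
\FF_0(\ww)=\ww-\mmu+\alpha\,\ww\times\mmu+\gamma\,w_3\,\ww\times\ee_3,\qquad\gamma=\frac{224\,k}{9\,h^2}>\alpha+\frac1\alpha .
\]
Thus zeros of $\FF_0$ give zeros of $\FF$. Differentiating in $\ww$, we also see that $\FF'(\mm)$ is singular if $\FF_0'(\mmu)$ is.

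\emph{Step 3: Conclusion.} For $\mmu=\ee_1$,
\[
\FF_0(\ww)=(w_1-1+\gamma w_2w_3,\ w_2+\alpha w_3-\gamma w_1w_3,\ w_3-\alpha w_2).
\]
It vanishes at $\ee_1$ and at the two points with
\[
w_1=\frac{1+\alpha^2}{\alpha\gamma}<1,\qquad w_2=\pm\Big(\frac{1-w_1}{\alpha\gamma}\Big)^{1/2},\qquad w_3=\alpha w_2 .
\]
This proves (i). For $\mmu=(\cos t,0,\sin t)$,
\[
\FF_0'(\mmu)=\begin{pmatrix}1&(\alpha+\gamma)\sin t&0\\-(\alpha+\gamma)\sin t&1&(\alpha-\gamma)\cos t\\0&-\alpha\cos t&1\end{pmatrix}
\]
has determinant $1+(\alpha+\gamma)^2\sin^2t+\alpha(\alpha-\gamma)\cos^2t$. This is negative at $t=0$ and positive at $t=\pi/2$, so it vanishes in between. This proves (ii).
\end{proof}

\section{Analysis of the stabilized midpoint scheme}\label{sec:stab}

Fix $\mm\in\Mh$ and any nodal weight $b\ge\max\{2\alpha/k,\Lambda q\}$. In particular, $1\le q\le\delta^2b$. In Sections~\ref{sec:reform}--\ref{sec:safe}, all constants depend only on $\kappa$, $\Amat_d$, and $\JJ_d$. We decrease $\delta_0$ finitely many times in terms of these constants.

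\subsection{Reformulation and elementwise estimates}\label{sec:reform}

\begin{lemma}\label{lem:reform}
Let $\xxi\in\Kh$, $\eeta=\eeta(\xxi)$, and $\vv=2(\eeta-\mm)/k$. For a nodal function $\ta$, put $\widetilde\RR=\vv+\eeta\times(\bg-L\eeta-\ta\vv)$. Then $\widetilde\RR\cdot(\mm+\xxi)=0$ and, for all $\ppsi\in\Kh$,
\begin{equation}\label{eq:reform}
\inner[h]{\widetilde\RR}{(1+|\xxi|^2)\,\mm\times\ppsi}=G(\ppsi)+N(\xxi;\ppsi)-a(\xxi,\ppsi)-\tfrac2k\inner[h]{\ta\xxi+\mm\times\xxi}{\ppsi}.
\end{equation}
In particular, \eqref{eq:step} holds if and only if the right-hand side vanishes for all $\ppsi\in\Kh$.
\end{lemma}

\begin{proof}
With $\bs H=\bg-L\eeta$, we have
\[
(1+|\xxi|^2)\widetilde\RR=\tfrac2k\big(\xxi-|\xxi|^2\mm+\ta\,\xxi\times\mm\big)+(\mm+\xxi)\times\bs H .
\]
This is orthogonal to $\mm+\xxi$. Its product with $\mm\times\ppsi$ is $-\frac2k(\ta\xxi+\mm\times\xxi)\cdot\ppsi+\bs H\cdot(\ppsi-(\xxi\cdot\ppsi)\mm)$. Summing over the nodes and inserting $\eeta=\mm+\xxi-\rrho(\xxi)$ in $a(\eeta,\ppsi)$ gives \eqref{eq:reform}. Finally, $\mm+\xxi$ and $\mm^\perp$ span $\R^3$ at each node.
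\end{proof}

For a finite element function $\uu$ and an element $K$, let $|\uu|_K$ be the maximum of $|\uu|$ over the vertices of $K$. Let $|\nabla\uu|_K$ be the modulus of the constant gradient, and put $[\uu]_K=|\uu|_K+|\nabla\uu|_K$. By shape regularity, $\operatorname{diam}(K)|\nabla\uu|_K$ is comparable to the largest difference of two vertex values. This gives a chain rule for nodewise compositions:
\begin{equation}\label{eq:chain}
|\nabla f(\uu_1,\dots,\uu_n)|_K\le C\sum_j\sup|\partial_jf|\;|\nabla\uu_j|_K ,
\end{equation}
where the suprema are taken over the product of the balls of radii $|\uu_1|_K,\dots,|\uu_n|_K$. The contribution $a_K$ of $K$ to $a$ satisfies
\begin{equation}\label{eq:aK}
|a_K(\uu,\ppsi)|\le C|K|\,[\uu]_K[\ppsi]_K,\qquad a_K(\uu,\uu)\ge|K|\big(c[\uu]_K^2-C|\uu|_K^2\big).
\end{equation}
Since $1\le[\mm]_K^2\le2q(z)$ for every vertex $z$ of $K$,
\begin{equation}\label{eq:qdom}
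\sum_K|K|\,[\mm]_K^2|\uu|_K^2\le8\inner[h]{q\uu}{\uu}\le8\delta^2\norm[b]{\uu}^2,\qquad\sum_K|K|\,[\uu]_K^2\le CQ(\uu,\uu)\le C\norm[b]{\uu}^2 .
\end{equation}
Let $N_K$ be the contribution of $K$ to the first two terms of $N$.

\begin{lemma}\label{lem:N}
Let $\xxi,\zzeta\in\Kh_\delta$, $\uu=\zzeta-\xxi$, $\ppsi\in\Kh$, and $\sigma_K=[\mm]_K+[\xxi]_K$. Then
\begin{gather}
[\eeta(\zzeta)-\eeta(\xxi)]_K\le C\big([\uu]_K+\sigma_K|\uu|_K\big),\label{eq:etalip}\\
\begin{split}
|N_K(\zzeta;\ppsi)-N_K(\xxi;\ppsi)|\le C|K|\Big\{&\big(\delta[\uu]_K+\sigma_K|\uu|_K\big)[\ppsi]_K\\
&+\big([\uu]_K+\sigma_K|\uu|_K\big)\sigma_K|\ppsi|_K+[\uu]_K^2|\ppsi|_K\Big\},
\end{split}\label{eq:Nlip}\\
|a_K(\mm,\ppsi)|+|N_K(\zzeta;\ppsi)|\le C|K|\Big\{\big([\mm]_K+\delta[\zzeta]_K\big)[\ppsi]_K+\big([\mm]_K^2+[\zzeta]_K^2\big)|\ppsi|_K\Big\}.\label{eq:Nbound}
\end{gather}
\end{lemma}

\begin{proof}
The formula for $\rrho$ is a smooth function of $(\mm,\xxi)\in\R^3\times\R^3$ whose derivative in $\xxi$ vanishes at $\xxi=\zero$. So $\rrho(\zzeta)-\rrho(\xxi)=S(\mm,\xxi,\uu)\uu$ with a smooth matrix function satisfying $|S|\le C(|\xxi|+|\uu|)$ on bounded sets. Using \eqref{eq:chain} and $|\uu|_K\le2\delta$, we get
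\[
[\rrho(\zzeta)-\rrho(\xxi)]_K\le C\big(\delta[\uu]_K+\sigma_K|\uu|_K\big),
\]
which implies \eqref{eq:etalip}. Likewise, $[\eeta(\xxi)]_K\le C\sigma_K$ and
\begin{align*}
[(\zzeta\cdot\ppsi)\mm]_K&\le C\big(\delta[\ppsi]_K+(\sigma_K+[\uu]_K)|\ppsi|_K\big),\\
[(\uu\cdot\ppsi)\mm]_K&\le C\big(|\uu|_K[\ppsi]_K+([\uu]_K+\sigma_K|\uu|_K)|\ppsi|_K\big).
\end{align*}
The difference in \eqref{eq:Nlip} equals
\[
a_K\big(\rrho(\zzeta)-\rrho(\xxi),\ppsi\big)+a_K\big(\eeta(\zzeta)-\eeta(\xxi),(\zzeta\cdot\ppsi)\mm\big)+a_K\big(\eeta(\xxi),(\uu\cdot\ppsi)\mm\big),
\]
so \eqref{eq:Nlip} follows from \eqref{eq:aK}. Taking $\xxi=\zero$ gives \eqref{eq:Nbound}, because $N_K(\zero;\cdot)=0$.
\end{proof}

\subsection{Well-posedness}
By \eqref{eq:aK} and $b\ge\delta^{-2}$, we have $B(\uu,\uu)\ge c\norm[b]{\uu}^2$ if $\delta_0$ is small. A variational inequality with a coercive bilinear form on a nonempty closed convex set has a unique solution, which depends continuously on the right-hand side \cite[Theorem~II.2.1]{KS80}. Thus \eqref{eq:vi} defines a continuous map $\Phi\colon\Kh_\delta\to\Kh_\delta$, $\xxi^\ell\mapsto\xxi$. The system \eqref{eq:lin} is uniquely solvable too. Its solution equals $\Phi(\xxi^\ell)$ if it lies in $\Kh_\delta$, and also if $\norm[L^\infty]{\Phi(\xxi^\ell)}<\delta$. Hence the iterates satisfy $\xxi^{\ell+1}=\Phi(\xxi^\ell)$ as long as \eqref{eq:safe} is not used.

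The key estimate is the following. For a scalar finite element function $\phi\ge0$, let
\[
W_\phi(\xxi)=\inner[h]{b\phi^2\xxi}{\xxi}+\sum_K|K|\,|\phi|_K^2[\xxi]_K^2 .
\]

\begin{lemma}\label{lem:cacc}
There is $C_1>0$ such that, for all $\zzeta\in\Kh_\delta$, $\xxi=\Phi(\zzeta)$, and $\phi\ge0$,
\[
W_\phi(\xxi)\le C_1\Big(\norm[1]{q\phi^2}+\sum_K|K|\,|\nabla\phi|_K^2|\xxi|_K^2+\delta\,W_\phi(\zzeta)\Big).
\]
\end{lemma}

\begin{proof}
Let $\cchi=\phi^2\xxi$. Since $\xxi-t\cchi\in\Kh_\delta$ for small $t>0$, and since $(\mm\times\xxi)\cdot\cchi=0$,
\begin{equation}\label{eq:test}
\inner[h]{b\phi^2\xxi}{\xxi}+a(\xxi,\cchi)\le G(\cchi)+N(\zzeta;\cchi).
\end{equation}
On $K$, write $\cchi=|\phi|_K^2\xxi+\cchi'$. At the vertices, $\big|\phi^2-|\phi|_K^2\big|$ is bounded both by $|\phi|_K^2$ and by $2\operatorname{diam}(K)|\phi|_K|\nabla\phi|_K$. Hence $[\cchi']_K\le C|\phi|_K[\phi]_K|\xxi|_K$. It follows that
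\[
[\cchi]_K\le C|\phi|_K\big(|\phi|_K[\xxi]_K+|\nabla\phi|_K|\xxi|_K\big),\qquad|\cchi|_K\le\delta|\phi|_K^2 .
\]
By \eqref{eq:aK}, Young's inequality, and $|\xxi|_K\le1$, there is $c_1>0$ with
\[
a_K(\xxi,\cchi)\ge|K|\Big(c_1|\phi|_K^2[\xxi]_K^2-C|\phi|_K^2-C|\nabla\phi|_K^2|\xxi|_K^2\Big).
\]
By \eqref{eq:Nbound} and Young's inequality,
\[
|a_K(\mm,\cchi)|+|N_K(\zzeta;\cchi)|\le|K|\Big(\frac{c_1}2|\phi|_K^2[\xxi]_K^2+C|\phi|_K^2\big([\mm]_K^2+\delta[\zzeta]_K^2\big)+C|\nabla\phi|_K^2|\xxi|_K^2\Big).
\]
The two terms of \eqref{eq:test} that contain $\bg$ add up to at most $2\norm[1]{q\phi^2}$. Summing over $K$ and using \eqref{eq:qdom} for $\phi$ proves the claim.
\end{proof}

From now on, $4C_1\delta_0\le1$.

\begin{proposition}\label{prop:contr}
The map $\Phi$ has exactly one fixed point $\xxi^*$. It satisfies $\norm[b]{\xxi^*}^2\le C\norm[1]{q}$ and, for all $\zzeta\in\Kh_\delta$,
\begin{equation}\label{eq:contr}
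\norm[b]{\Phi(\zzeta)-\xxi^*}\le\tfrac12\norm[b]{\zzeta-\xxi^*},\qquad\norm[H^1]{\eeta(\zzeta)-\eeta(\xxi^*)}\le C\norm[b]{\zzeta-\xxi^*}.
\end{equation}
Moreover, $2\eeta(\xxi^*)-\mm$ is a midpoint step with damping $\ta=\frac k2(b+\nu)$. Here $\nu\ge0$ vanishes at the nodes where $|\xxi^*|<\delta$, and $\norm[1]{\nu}\le C\delta^{-2}\norm[1]{q}$.
\end{proposition}

\begin{proof}
Brouwer's theorem gives a fixed point $\xxi^*$. For $\zzeta=\xxi=\xxi^*$, the last term in Lemma~\ref{lem:cacc} can be absorbed. The choice $\phi=1$ gives $\norm[b]{\xxi^*}^2\le C\norm[1]{q}$. Next, given $\uu\in\Vh$, choose the nodal modulus $\phi=|\uu|$. Then $|\nabla\phi|_K\le C|\nabla\uu|_K$. With $|\xxi^*|_K\le\delta$ and \eqref{eq:qdom}, we obtain for $\sigma_K=[\mm]_K+[\xxi^*]_K$ that
\begin{equation}\label{eq:hardy}
\sum_K|K|\,\sigma_K^2|\uu|_K^2\le C\delta^2\norm[b]{\uu}^2\quad\text{for all }\uu\in\Vh .
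\end{equation}
This inequality takes the place of the inverse estimate that leads to a CFL condition.

Let $\uu=\zzeta-\xxi^*$ and $\ppsi=\Phi(\zzeta)-\xxi^*$. Adding the variational inequalities for $\Phi(\zzeta)$ and $\xxi^*$ gives
\[
c\norm[b]{\ppsi}^2\le B(\ppsi,\ppsi)\le N(\zzeta;\ppsi)-N(\xxi^*;\ppsi).
\]
The term with $\bg$ is at most $\delta^2\norm[b]{\uu}\norm[b]{\ppsi}$, since $|\bg|\le\delta^2b$. In \eqref{eq:Nlip}, we bound the first two terms by the Cauchy--Schwarz inequality and \eqref{eq:hardy}. In the third we use $|\ppsi|_K\le2\delta$. This yields
\[
\norm[b]{\ppsi}^2\le C\delta\big(\norm[b]{\uu}\norm[b]{\ppsi}+\norm[b]{\uu}^2\big).
\]
So $\norm[b]{\ppsi}\le C\delta^{1/2}\norm[b]{\uu}\le\frac12\norm[b]{\uu}$ for small $\delta_0$. This also shows that $\xxi^*$ is unique. The second bound in \eqref{eq:contr} follows from \eqref{eq:etalip} and \eqref{eq:hardy}.

The set $\Kh_\delta$ is a product of discs, one for each node. The variational inequality for $\xxi^*$ therefore means that
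\[
G(\ppsi)+N(\xxi^*;\ppsi)-B(\xxi^*,\ppsi)=\inner[h]{\nu\xxi^*}{\ppsi}\quad\text{for all }\ppsi\in\Kh,
\]
with a nodal function $\nu\ge0$ that vanishes where $|\xxi^*|<\delta$. By Lemma~\ref{lem:reform}, this is \eqref{eq:step} with $\ta=\frac k2(b+\nu)$. Finally, $\ppsi=\xxi^*$ and \eqref{eq:Nbound} give $\delta^2\norm[1]{\nu}\le C(\norm[1]{q}+\norm[b]{\xxi^*}^2)\le C\norm[1]{q}$.
\end{proof}

\subsection{The safeguard step}\label{sec:safe}

\begin{lemma}\label{lem:safe}
The system \eqref{eq:safe} has a unique solution $\xxi\in\Kh$. For $\hm=2\eeta(\xxi)-\mm$, the quantities \eqref{eq:RD} satisfy $D\ge0$ and
\[
|\inner[h]{\RR}{\vvphi}|\le C\big((k\norm[1]{q}D)^{1/2}+kD\big)\norm[W^{1,\infty}]{\vvphi}\quad\text{for all }\vvphi\in\Vh .
\]
\end{lemma}

\begin{proof}
The bilinear form in \eqref{eq:safe} is coercive, which gives the first claim. No bound on $|\xxi|$ is available now. However, for all $\xxi\in\R^3$ and $|\mm|\le1$, the formula for $\rrho$ satisfies $|\partial_{\xxi}\rrho|\le C\min\{1,|\xxi|\}$ and $|\rrho|+|\partial_{\mm}\rrho|\le C|\xxi|\min\{1,|\xxi|\}$. By \eqref{eq:chain},
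\[
[\rrho(\xxi)]_K\le C\min\{1,|\xxi|_K\}\big([\xxi]_K+[\mm]_K|\xxi|_K\big).
\]
Let $\ww=\eeta(\xxi)-\mm=\xxi-\rrho(\xxi)$ and $Q_0=Q(\xxi,\xxi)$. By \eqref{eq:aK} and \eqref{eq:qdom}, we get $\norm[H^1]{\ww}^2+|G(\rrho(\xxi))|\le CQ_0$. Moreover, $|\ww|^2=|\xxi|^2/(1+|\xxi|^2)$ at the nodes, and \eqref{eq:safe} gives $G(\xxi)=\frac{2\alpha}k\norm[h]{\xxi}^2+\Lambda Q_0$. Since $\vv=2\ww/k$,
\[
\frac k2D=G(\xxi)-G(\rrho(\xxi))-a(\ww,\ww)-\frac{2\alpha}k\norm[h]{\ww}^2\ge(\Lambda-C)Q_0 .
\]
As $\Lambda\ge\delta_0^{-2}$, it follows that $kD\ge Q_0$ for small $\delta_0$.

Let $\norm[W^{1,\infty}]{\vvphi}\le1$, and put
\[
\ppsi=\frac{(\vvphi-(\vvphi\cdot\mm)\xxi)\times\mm}{1+|\xxi|^2}\in\Kh,\qquad
\cchi=(\xxi\cdot\ppsi)\mm=\frac{\xxi\cdot(\vvphi\times\mm)}{1+|\xxi|^2}\,\mm .
\]
Then $(1+|\xxi|^2)\,\mm\times\ppsi=\vvphi-(\vvphi\cdot\mm)(\mm+\xxi)$. Lemma~\ref{lem:reform} with $\ta=\alpha$ and \eqref{eq:safe} give
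\[
\inner[h]{\RR}{\vvphi}=\Lambda Q(\xxi,\ppsi)+N(\xxi;\ppsi)-a(\xxi,\ppsi)=\Lambda Q(\xxi,\ppsi)-a(\ww,\ppsi-\cchi)-G(\cchi).
\]
At the nodes, $|\ppsi|\le C$ and $|\cchi|\le C|\xxi|$. By \eqref{eq:chain}, $[\ppsi]_K\le C([\mm]_K+[\xxi]_K)$ and $[\cchi]_K\le C([\xxi]_K+[\mm]_K|\xxi|_K)$. Hence
\[
Q(\ppsi,\ppsi)\le C(\norm[1]{q}+Q_0),\qquad\norm[H^1]{\cchi}^2\le CQ_0,\qquad|G(\cchi)|\le C(\norm[1]{q}Q_0)^{1/2}.
\]
Altogether, $|\inner[h]{\RR}{\vvphi}|\le C\Lambda\big((\norm[1]{q}Q_0)^{1/2}+Q_0\big)$. Since $Q_0\le kD$, the claim follows, with a constant that in this last estimate also depends on $\Lambda$.
\end{proof}

\subsection{Stability and weak convergence}
From now on, constants may depend on $\delta$, $\Lambda$, and all problem data.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All subproblems are uniquely solvable, and $2\eeta(\xxi)-\mm\in\Mh$ for every $\xxi\in\Kh$. By Proposition~\ref{prop:contr}, $\norm[b]{\xxi^{\ell+1}-\xxi^\ell}\le C2^{-\ell}\norm[1]{q}^{1/2}$ as long as the iteration runs. This proves (i).

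If \eqref{eq:safe} is used, take $\hm=\mm_h^{i+1}$; then $D\ge0$ by Lemma~\ref{lem:safe}. Otherwise take $\hm=2\eeta(\xxi^*)-\mm$; then $D\ge0$ by \eqref{eq:stepprop}. In this case, \eqref{eq:contr} and the stopping criterion give $\norm[b]{\xxi^{\ell+1}-\xxi^*}\le\norm[b]{\xxi^{\ell+1}-\xxi^\ell}\le\eps k$, and thus $\norm[H^1]{\mm_h^{i+1}-\hm}\le C\eps k$. For the weight \eqref{eq:b1}, we have $0\le\ta-\alpha\le\frac k2(\Lambda q+\nu)$. At a node with $\ta>\alpha$, either $\Lambda q>2\alpha/k$ or $b|\xxi^*|^2\ge2\alpha\delta^2/k$. So \eqref{eq:small} follows from Chebyshev's inequality and the bounds on $\norm[1]{\nu}$ and $\norm[b]{\xxi^*}$. This proves (ii).

By (ii), Proposition~\ref{prop:conv} applies with $M=1$ and $\theta=C\eps$. It gives stability, and then $\norm[1]{q}\le C$ by \eqref{eq:q1}. In a midpoint step, \eqref{eq:stepprop} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:resmid}
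|\inner[h]{\RR}{\vvphi}|\le\norm[1]{\ta-\alpha}^{1/2}D^{1/2}\norm[L^\infty]{\vvphi}.
\end{equation}
Together with \eqref{eq:small} and Lemma~\ref{lem:safe}, this shows that \eqref{eq:res} holds in all steps with $\omega=Ck^{1/2}$. This proves (iii).
\end{proof}

\subsection{Inactivity of the bound on the angle}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
In Steps 1 and 2, constants do not depend on $\Lambda$. By quasi-uniformity, $|\nabla\mm|\le Ch^{-1}$ and $|\bg|\le Ch^{-3/2}$, so $q\le Ch^{-2}$. Comparison with an integral gives
\begin{equation}\label{eq:sum}
\sum_{y\in\Nh}\beta_y\min\{1,s/|y-z|\}^4\le Cs^3\quad\text{for }s\ge h .
\end{equation}

\emph{Step 1: A cut-off function.} For nodes $x,y,z$, we have $\min\{1,(s+|y-z|)/|x-y|\}\ge\min\{1,s/|x-z|\}$. Thus $U(y,s+|y-z|)\ge U(z,s)$. Since $U$ is nondecreasing in $s$, this implies $r(y)\le r(z)+|y-z|$.

Fix $z\in\Nh$. Put $t(y)=\max\{r(z),|y-z|\}$ and $\phi(y)=(r(z)/t(y))^2$, with $\phi=1$ if $r(z)=\infty$. Then $\phi(z)=1$ and $\norm[1]{q\phi^2}=U(z,r(z))$. For finite $r(z)$, the function $t$ is $1$-Lipschitz, $t\ge h$, and $r\le2t$. In particular, $t$ varies at most by a factor $2$ on each element. Hence, in either case,
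\[
|\nabla\phi|_K^2\le C\phi(y)^2r(y)^{-2}\le C\Lambda^{-1}b(y)\phi(y)^2\quad\text{for every vertex }y\text{ of }K .
\]
Therefore $\sum_K|K|\,|\nabla\phi|_K^2|\xxi|_K^2\le C\Lambda^{-1}W_\phi(\xxi)$ for all $\xxi\in\Vh$.

\emph{Step 2: A pointwise bound.} Let $\xxi^\ell=\Phi^\ell(\zero)$. For large $\Lambda$, Step~1 and Lemma~\ref{lem:cacc} give $W_\phi(\xxi^{\ell+1})\le2C_1U(z,r(z))+\frac12W_\phi(\xxi^\ell)$. By induction, $W_\phi(\xxi^\ell)\le4C_1U(z,r(z))$ for all $\ell$.

If $r(z)>h$, then $U(z,r(z))\le h/\Lambda$. An inverse estimate, the embedding $H^1\subset L^6$, and Step~1 give
\[
|\xxi^\ell(z)|^2\le Ch^{-1}\norm[H^1]{\phi\xxi^\ell}^2\le Ch^{-1}W_\phi(\xxi^\ell)\le C/\Lambda .
\]
If $r(z)=h$, then $U(z,h)\le Ch$ by \eqref{eq:sum}, while $\beta_zb(z)\ge c\Lambda h$. So again
\[
|\xxi^\ell(z)|^2\le W_\phi(\xxi^\ell)/(\beta_zb(z))\le C/\Lambda .
\]
Choose $\Lambda_0$ such that these bounds are at most $\delta^2/4$. Then the $\xxi^\ell$ solve \eqref{eq:lin}. Their limit satisfies $|\xxi^*|\le\delta/2$, so $\nu=0$ and $\ta=kb/2$.

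\emph{Step 3: The size of the damping.} If $r(z)<s$, then $U(z,s)>h/\Lambda$. For $s>h$, Chebyshev's inequality and \eqref{eq:sum} therefore give
\[
V(s):=\sum_{z\colon r(z)<s}\beta_z\le\min\big\{|\Omega|,\ Cs^3\norm[1]{q}/h\big\}.
\]
Hence $\norm[1]{r^{-2}}=2\int_h^\infty s^{-3}V(s)\,\mathrm{d}s\le C(\norm[1]{q}/h)^{2/3}$. Since $\ta-\alpha\le\frac k2\Lambda(q+r^{-2})$, the bound on $\norm[1]{\ta-\alpha}$ follows. The rest of (i) is obtained as in the proof of Theorem~\ref{thm:main}. Now \eqref{eq:resmid} gives \eqref{eq:res} with $\omega=C(kh^{-2/3})^{1/2}$.

\emph{Step 4: Proof of} (ii). Let $s=(\Lambda k/(2\alpha))^{1/2}$. Both weights equal $2\alpha/k$ if $s^2q\le1$ and $r\ge s$. The latter holds if $s\le h$, and also if $U(\cdot,s)\le h/\Lambda$. In the first case, $q\le Ch^{-2}$ and $s\le h$ for small $c$. In the second, $q\le C$, and \eqref{eq:sum} gives $U(\cdot,s)\le Cs^3$ for $s\ge h$. In the third, $|K||\nabla\mm|_K^2\le C|K|+2\norm[L^2(K)]{\nabla(\mm-\uu)}^2$. This gives $q\le C/h$ and $U(\cdot,s)\le C(s^3+h^2)$ for $s\ge h$. In each case, both requirements are met if $c$ is small. By Step~2, $\ta=kb/2=\alpha$.
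\end{proof}

\begin{thebibliography}{DPPR23}

\bibitem[AFP]{AFP}
M.~Ald\'e, M.~Feischl, and D.~Praetorius.
BDF2-type integrator for Landau--Lifshitz--Gilbert equation in micromagnetics: unconditional weak convergence to weak solutions.
Preprint.

\bibitem[AHP$^+$14]{AHP14}
C.~Abert, G.~Hrkac, M.~Page, D.~Praetorius, M.~Ruggeri, and D.~Suess.
Spin-polarized transport in ferromagnetic multilayers: An unconditionally convergent FEM integrator.
\emph{Comput. Math. Appl.}, 68(6):639--654, 2014.

\bibitem[AKST14]{AKST14}
F.~Alouges, E.~Kritsikis, J.~Steiner, and J.-C. Toussaint.
A convergent and precise finite element scheme for Landau--Lifschitz--Gilbert equation.
\emph{Numer. Math.}, 128(3):407--430, 2014.

\bibitem[Alo08]{Alo08}
F.~Alouges.
A new finite element scheme for Landau--Lifchitz equations.
\emph{Discrete Contin. Dyn. Syst. Ser. S}, 1(2):187--196, 2008.

\bibitem[AS92]{AS92}
F.~Alouges and A.~Soyeur.
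On global weak solutions for Landau--Lifshitz equations: Existence and nonuniqueness.
\emph{Nonlinear Anal.}, 18(11):1071--1084, 1992.

\bibitem[Bar06]{Bar06}
S.~Bartels.
Constraint preserving, inexact solution of implicit discretizations of Landau--Lifshitz--Gilbert equations and consequences for convergence.
\emph{PAMM}, 6(1):19--22, 2006.

\bibitem[BBNP14]{BBNP14}
L'.~Ba\v{n}as, Z.~Brze\'zniak, M.~Neklyudov, and A.~Prohl.
\emph{Stochastic ferromagnetism: Analysis and numerics}.
De Gruyter, 2014.

\bibitem[BP06]{BP06}
S.~Bartels and A.~Prohl.
Convergence of an implicit finite element method for the Landau--Lifshitz--Gilbert equation.
\emph{SIAM J. Numer. Anal.}, 44(4):1405--1419, 2006.

\bibitem[Cim09]{Cim09}
I.~Cimr\'ak.
Convergence result for the constraint preserving mid-point scheme for micromagnetism.
\emph{J. Comput. Appl. Math.}, 228(1):238--246, 2009.

\bibitem[DPPR23]{DPPR23}
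G.~Di~Fratta, C.-M. Pfeiler, D.~Praetorius, and M.~Ruggeri.
The mass-lumped midpoint scheme for computational micromagnetics: Newton linearization and application to magnetic skyrmion dynamics.
\emph{Comput. Methods Appl. Math.}, 23(1):145--175, 2023. Numbering as in arXiv:2203.06445.

\bibitem[Gia83]{Gia83}
M.~Giaquinta.
\emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}.
Princeton University Press, 1983.

\bibitem[HLL$^+$26]{HLL26}
Q.~Huang, B.~Li, X.~Li, C.~Wang, and J.~Yang.
A linear mass-lumped finite element method for the Landau--Lifshitz--Gilbert equation: unconditional energy dissipation and length preservation.
arXiv:2608.26687, 2026.

\bibitem[HPP$^+$19]{HPP19}
G.~Hrkac, C.-M. Pfeiler, D.~Praetorius, M.~Ruggeri, A.~Segatti, and B.~Stiftner.
Convergent tangent plane integrators for the simulation of chiral magnetic skyrmion dynamics.
\emph{Adv. Comput. Math.}, 45(3):1329--1368, 2019.

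\bibitem[KS80]{KS80}
D.~Kinderlehrer and G.~Stampacchia.
\emph{An introduction to variational inequalities and their applications}.
Academic Press, 1980.

\bibitem[PRS18]{PRS18}
D.~Praetorius, M.~Ruggeri, and B.~Stiftner.
Convergence of an implicit-explicit midpoint scheme for computational micromagnetics.
\emph{Comput. Math. Appl.}, 75(5):1719--1738, 2018.

\bibitem[QYG26]{QYG26}
H.~Qi, C.~Ye, and X.~Guan.
Matrix-free FFT--HSS preconditioning for periodic Landau--Lifshitz--Gilbert saddle-point systems.
arXiv:2607.15290, 2026.

\bibitem[Soe26]{Soe26}
A.~L. Soenjaya.
A priori error analysis of a mass-lumped midpoint finite element method with a structure-preserving solver for the Landau--Lifshitz--Gilbert equation with Dzyaloshinskii--Moriya interaction.
arXiv:2606.16142, 2026.

\end{thebibliography}
\end{document}
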